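\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
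\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title{The growth of the indecomposable summands of Lie powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic $p$, the $n$th Lie power of an $N$-dimensional space $V$ is a direct sum of $\GL(V)$-modules of dimension at most $\exp(C(\log n)^{N+2})$. If $N\geq2$ and $p\mid n$, the part of it which does not come from a maximal projective submodule of $\Lie(n)$ has dimension $N^{n/p+o(n)}$. We deduce that the coalgebra $A^{\min}(V)$ of Selick and Wu has intermediate growth, and that the loop space of a finite simply connected co-$H$-space is $p$-locally a product of spaces whose homology grows subexponentially.
\end{abstract}

\maketitle

\section{Introduction}

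Let $V$ be a vector space of dimension $N\geq 2$ over an algebraically closed field $\F$ of characteristic $p$. The free Lie algebra $\sL(V)$ lies in the tensor algebra $\sT(V)$, and its component of degree $n$ is the Lie power
$$\sL^n(V)=V^{\otimes n}\Lie(n),$$
where $\Lie(n)\subseteq\F\sym n$ is the Lie module. We write $\Lie(n)=\Lie^{\max}(n)\oplus\Lie^{\pf}(n)$, where the first summand is projective and the second has no non-zero projective summand. Correspondingly $\sL^n(V)=\sL^n_{\max}(V)\oplus\sL^n_{\pf}(V)$.

The interest in this decomposition comes from topology. Selick and Wu \cite{SW} showed that natural product decompositions of loop suspensions are governed by natural coalgebra decompositions of $\sT(V)$. The basic factor $A^{\min}(V)$ is the smallest natural coalgebra retract which contains $V$. It is what remains after the subalgebra generated by the $\sL^n_{\max}(V)$, $n\geq2$, has been split off. Its Poincar\'e series is not known, even for $N=p=2$, where it bears on the loop space of the mod $2$ Moore space \cite{GSW,LLW}. One therefore asks how fast these objects grow, and in particular whether they grow exponentially; see \cite{SW2,ET,BLT}.

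Erdmann, Lim and Tan \cite{ELT} approached $\Lie^{\pf}(n)$ through its complexity. Their conjectured value was confirmed by Cohen, Hemmer and Nakano \cite{CHN}. The decomposition theorem of Bryant and Schocker \cite{BS} reduces many questions to degrees which are powers of $p$. For the remaining degrees, Bryant, Lim and Tan \cite{BLT} used it to show that almost all of $\sL^n(V)$ is a summand of $V^{\otimes n}$. The modules $\Lie^{\pf}(8)$ for $p=2$ and $\Lie^{\pf}(9)$ for $p=3$ were analysed by computer in \cite{BDEM}. These results do not decide whether $A^{\min}(V)$, or an indecomposable summand of $\sL^n(V)$, can be exponentially large.

We settle both questions, for all $p$ and $N$. Although $\sL^n(V)$ has dimension about $N^n/n$, each of its indecomposable summands has dimension at most
$$\exp\bigl(C(\log n)^{N+2}\bigr),$$
where $C$ depends only on $p$ and $N$ (Theorem \ref{T:summands}). For $n$ divisible by $p$ we find the exact exponential rate $\dim\sL^n_{\pf}(V)=N^{n/p+o(n)}$ (Theorem \ref{T:pf}). The coalgebra $\sT(V)$ is naturally a tensor product of factors of subexponential growth, and for large $n$
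$$2^{\sqrt n/2p}\leq \dim A^{\min}(V)_n\leq e^{o(n)}$$
(Theorem \ref{T:amin}). Corollary \ref{C:loop} gives the resulting decomposition of loop spaces. All our estimates are for fixed $N$; we do not determine the dimension of $\Lie^{\max}(n)$ itself.

The proof splits $\Lie(n)$ into pieces $M$ for which $V^{\otimes n}\otimes M$ has very little Tate cohomology. A minimal complete resolution of $M$ yields a minimal complex of tilting modules for $\GL(V)$. We must then show that such a complex cannot have large terms and small cohomology, and this is Theorem \ref{T:tilt}. It requires control of tilting modules near the walls of the dominant chamber, where tensor product formulae such as those used in \cite{COT} do not apply. Indeed the conjecture of Lusztig and Williamson \cite{LW} originally predicted exponential growth there, although its corrected form \cite{Je} no longer does. We work through the nilpotent orbits one at a time. This strategy is suggested by the work of Bezrukavnikov \cite{Be} and of Achar and Hardesty \cite{AH}, but we argue directly, since we need every prime.

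Section \ref{S:prelim} collects background and preliminary results, and Section \ref{S:tilt} proves the bound for tilting complexes. The main results are in Section \ref{S:main}, which uses only the statement of Theorem \ref{T:tilt} from Section \ref{S:tilt}. Section \ref{S:eg} contains examples.

\section{Preliminaries}\label{S:prelim}

Throughout, $G=\GL(V)$, $\g$ is its Lie algebra, and $c=1-1/N$, so that $\frac12\leq c<1$. The letters $C$ and $\varepsilon$ denote positive constants which depend only on $p$ and $N$ and may change at each occurrence. In estimates we take $n\geq2$.

\subsection{Minimal tilting complexes}

Let $H$ be a product of general linear groups, of total rank at most $N$. Its modules are rational and, unless we say otherwise, finite-dimensional. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, Weyl, induced and indecomposable tilting modules. The Frobenius kernels are $H_r$, the Steinberg modules are $\St_r$, and $\St=\St_1$. The Frobenius twist of $Y$ is $Y^{(1)}$. Spaces of $H_1$-invariants are always untwisted.

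Put $\|\lambda\|=\sum_i|\lambda_i|$. A module has \emph{level} at most $n$ if $\|\lambda\|\leq n$ for all its weights. For a complex $X$, let $|X|$ be the total dimension of its cohomology. We say that $X$ is \emph{built from} $X_1,\dots,X_k$ if it is an iterated extension of them in the derived category, each being used once.

The following facts are standard; see \cite[II.3, II.4, II.10, II.A, II.E]{J} and \cite{Gr}.

\begin{thm}\label{T:facts}\leavevmode
\begin{enumerate}
\item Tilting modules are closed under tensor products, duals and restriction to Levi subgroups. Their bounded homotopy category is equivalent to $D^b(H)$.
\item Each $X\in D^b(H)$ is represented by a tilting complex $X_{\min}$ whose differentials lie in the radical. It is a summand of every tilting complex representing $X$. Thus if $X$ is built from the $X_j$, then $X^i_{\min}$ is a summand of $\bigoplus_j(X_j)^i_{\min}$.
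\item The modules of level at most $n$ are the modules for a quasi-hereditary algebra of dimension at most $n^C$. Its bounded derived category is a full subcategory of $D^b(H)$.
\item There is a finite set $\cL$ of simple modules such that every simple module is $L\otimes Y^{(1)}$ for some $L\in\cL$ and some $Y$.
\item The module $\St$ is simple and projective over $H_1$. A tilting module $Q$ is $H_1$-projective if and only if it is a summand of $\St\otimes T$ for some tilting module $T$. In that case $Q\otimes T^{(1)}$ and $\Hom_{H_1}(Q,T)$ are tilting for all tilting modules $T$.
\item If $\langle\nu,\alpha^\vee\rangle\geq-p^r$ for all weights $\nu$ of $Y$ and all roots $\alpha$, then $Y\otimes\St_r$ is tilting.
\end{enumerate}
\end{thm}

We say that $X$ \emph{lies in} an interval if $X^i_{\min}=0$ for $i$ outside that interval. Thus $X$ lies in $[-a,\infty)$ if and only if $\Hom(X,\nabla(\mu)[i])=0$ for all $\mu$ and all $i>a$. A module with a good filtration lies in $(-\infty,0]$. If $X$ lies in $(-\infty,b]$, then $H^i(H,X)=0$ for $i>b$.

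\begin{lem}\label{L:bounds}
Let $Y$ and $Y'$ be $H$-modules of level at most $n$.
\begin{enumerate}
\item $Y$ lies in $[-cn,cn]$. In particular $\Ext^i_H(Y,Y')=0$ for $i>2n$.
\item $\dim\Ext^*_H(Y,Y')\leq\exp(C\log^2n)\dim Y\dim Y'$.
\item If $H=\prod\GL(U_i)$ and $W$ is a sum of modules $\Hom(U_i,U_j)$, then $\Lambda^k(W)$ lies in $[-ck,ck]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $H=\GL_m$ and $Y=L(\lambda)$. By contravariant duality it suffices to prove the lower bound.

Suppose first that $\lambda$ is a partition of $d$. The polynomial functor $\nabla(\mu)$ of degree $d$ has injective dimension at most $d-\mu_1$ (compare \cite{T}). This follows by induction: $\nabla(\mu)$ embeds in $S^{\mu_1}\otimes\nabla(\mu_2,\mu_3,\dots)$, and by Pieri's rule the quotient is filtered by $\nabla(\nu)$ with $\nu_1>\mu_1$. If $\mu$ has at most $N$ parts, then $d-\mu_1\leq cd$, as required.

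In general $L(\lambda)$ occurs once in $L(\alpha)\otimes L(\beta)^*$, where the partitions $\alpha,\beta$ record the positive and negative entries of $\lambda$. Every other composition factor $L(\lambda')$ has $\|\lambda'\|\leq\|\lambda\|-2$. For if $\|\lambda'\|=\|\lambda\|$ and $\lambda'$ has $a$ positive entries, consider the weight spaces of $L(\alpha)\otimes L(\beta)^*$ whose first $a$ coordinates add up to $|\alpha|$. They form a simple $\GL_a\times\GL_{m-a}$-module of highest weight $\lambda$, so that $\lambda'=\lambda$. Since $c(\|\lambda\|-2)+1\leq c\|\lambda\|$, induction completes the proof.

(2) The Ext groups are the torus invariants in the cohomology of a maximal unipotent subgroup with coefficients in $Y^*\otimes Y'$. This subgroup has a normal series whose factors are root groups. The cohomology of a root group has at most two generators of weight $p^j\alpha$ for each $j\geq0$, and no others. There are at most $\exp(C\log^2n)$ monomials of height at most $Cn$ in these generators.

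(3) By the Cauchy formula \cite{ABW}, $\Lambda^k(U_i^*\otimes U_j)$ is filtered by tensor products of an induced module and a Weyl module, each of level at most $k$. These lie in $[-ck,0]$ and $[0,ck]$ respectively.
\end{proof}

\subsection{Lie modules and Tate cohomology}

For an $\F\sym n$-module $M$, let $M[V]=(V^{\otimes n}\otimes M)^{\sym n}$, and let $M(V)\subseteq M[V]$ be the image of the norm map. Both are additive in $M$. If $M$ is a left ideal of $\F\sym n$, then $M(V)=V^{\otimes n}M\subseteq M[V]\subseteq V^{\otimes n}$. In particular $\Lie(n)(V)=\sL^n(V)$, while $\Lie(n)[V]$ consists of the primitive elements of degree $n$ in $\sT(V)$.

If $P$ is projective, then $P(V)=P[V]$ is a tilting module. On projective modules this functor is full, by Schur--Weyl duality \cite{DP}. It therefore preserves radical maps, and sends an indecomposable module to an indecomposable module or to zero.

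\begin{thm}\label{T:AD}\leavevmode
\begin{enumerate}
\item \cite{AK,AB} The restriction of $\Lie(m)$ to a Young subgroup $\sym\mu$ is the sum, over all $d$ dividing every part of $\mu$, of $\beta(\mu/d)$ copies of $\Ind_{\sym d}^{\sym\mu}\Lie(d)$. Here $\sym d$ is embedded diagonally, and $\beta(\nu)$ is the number of Lyndon words of content $\nu$.
\item \cite{AM,AD} Let $d>1$. The groups $H^j(\sym d,\Lie(d))$ and $H_j(\sym d,\Lie(d))$ vanish unless $d=p^k$. In that case each is a summand of $H_{j'}((C_p)^k,\F)$ for some $j'\leq j+d$.
\end{enumerate}
\end{thm}

Put $h^i(d)=\dim\widehat H^i(\sym d,\Lie(d))$. Each Tate cohomology group is a subquotient of a homology or cohomology group. Hence
\begin{equation}\label{E:h}
h^i(d)=0\ \text{ unless }d=p^k>1,\qquad h^i(p^k)\leq(|i|+p^k+1)^k .
\end{equation}

\subsection{Coalgebra retracts of the tensor algebra}

Let $Q=(Q(n))_{n\geq1}$ be a sequence of projective submodules $Q(n)\subseteq\Lie(n)$, and put $Q(V)=\bigoplus_nQ(n)(V)$. Let $\fb_Q(V)\subseteq\sL(V)$ be the Lie subalgebra generated by $Q(V)$. We regard these as functors of $V$, and write $\fb_Q(n)\subseteq\Lie(n)$ for the multilinear part in degree $n$. Thus $\fb_Q(V)_n=\fb_Q(n)(V)$.

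Call $Q$ \emph{independent} if, for each $n$, $Q(n)$ has zero intersection with the multilinear part of the subalgebra generated by the $Q(j)$, $j<n$. The next lemma is essentially contained in \cite{SW,LLW}. We include a short proof, using an algebraic James--Hopf map.

\begin{lem}\label{L:split}
If $Q$ is independent, then $\sT(Q(V))\to\sT(V)$ has a natural left inverse which is a coalgebra map. In particular $\fb_Q(V)\cong\sL(Q(V))$, and $\fb_Q(n)$ is a summand of $\Lie(n)$.
\end{lem}

\begin{proof}
Let $B$ be the image of the map. Fix $n$, and let $\fb'$ be the Lie algebra generated by the $Q(j)(V)$, $j<n$. A non-zero subfunctor of $V^{\otimes n}$ has non-zero multilinear part, so $Q(n)(V)\cap\fb'=0$. By the Poincar\'e--Birkhoff--Witt theorem, $\sL(V)\cap\sT(V)\fb'=\fb'$. Hence $Q(n)(V)$ embeds in $\sT(V)/\sT(V)_+B_+$. It is an injective polynomial functor, so there is a natural graded projection $r:\sT(V)_+\to Q(V)$ which kills $\sT(V)_+B_+$.

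Let $\delta$ be the coproduct, and put $\delta'(vu)=(v\otimes1)\delta(u)$ for $v\in V$ and $u\in\sT(V)$. Then $\delta'(xu)=\delta'(x)\delta(u)$ for all $x\in\sT(V)_+$. Define $f:\sT(V)\to\sT(Q(V))$ recursively by
$$f(1)=1,\qquad f(x)=(r\otimes f)\delta'(x)\quad(x\in\sT(V)_+).$$
For any $W$, the dual of $\delta'$ makes $\sT(W)^*_+$ into the free Zinbiel algebra on $W^*$, and its symmetrisation is the shuffle product \cite{Lo}. The dual of $f$ is the Zinbiel homomorphism extending $r^*$. So $f$ is a coalgebra map.

Let $x_1,\dots,x_k\in Q(V)$ be homogeneous. As $r$ kills $\sT(V)_+B_+$, the element $f(x_1\cdots x_k)$ is $x_1\otimes f(x_2\cdots x_k)$ plus terms whose first factor has smaller degree than $x_1$. The composite $\sT(Q(V))\to\sT(V)\to\sT(Q(V))$ is therefore unitriangular for the lexicographic order on sequences of degrees, and so is a coalgebra automorphism. For the last assertion, take multilinear primitive elements.
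\end{proof}

\begin{lem}\label{L:tate}
If $Q$ is independent, then
$$\dim\widehat H^i(\sym n,V^{\otimes n}\otimes\fb_Q(n))=\sum_{d\mid n}h^i(d)\dim\fb_Q(V)_{n/d}.$$
\end{lem}

\begin{proof}
Let $Q^{\otimes m}(n)$ be the multilinear part of $Q(V)^{\otimes m}$ in degree $n$. By Lemma \ref{L:split}, $\fb_Q(n)\cong\bigoplus_mQ^{\otimes m}(n)\otimes_{\F\sym m}\Lie(m)$. The bimodule $Q^{\otimes m}(n)$ is free over $\sym m$ and projective over $\sym n$, so tensoring with it preserves complete resolutions. The group in question is therefore the part of degree $n$ in $\bigoplus_m\widehat H^i(\sym m,Q(V)^{\otimes m}\otimes\Lie(m))$. Choose a homogeneous basis of $Q(V)$, and apply Shapiro's lemma and Theorem \ref{T:AD}(1). The Lyndon words in this basis index a basis of $\sL(Q(V))$, and the formula follows.
\end{proof}

\section{The size of minimal tilting complexes}\label{S:tilt}

This section is devoted to the following bound.

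\begin{thm}\label{T:tilt}
Every $G$-module $Y$ of level at most $n$ satisfies
$$\sum_i\dim Y^i_{\min}\leq\exp\bigl(C(\log n)^{N+1}\bigr)\dim Y.$$
\end{thm}

Write $\cD=D^b(G)$. Let $\cD(n)$ consist of the objects whose cohomology has level at most $n$ and is concentrated in degrees $-n,\dots,n$. Such objects lie in $[-2n,2n]$.

\subsection{An equivariant resolution}

Let $S=\F[\g]$, with $\g^*$ in degree $2$. By a \emph{sheaf} we mean a graded $G$-equivariant $S$-module, and we call it \emph{coherent} if it is finitely generated.

Let $\mathcal U$ be the enveloping algebra of $\g$, and $\mathfrak u$ the restricted enveloping algebra. Adjoin to $\mathcal U$ exterior variables $\xi_x$ of degree $-1$, spanning a copy of $\g^{(1)}$, with $d\xi_x=x^p-x^{[p]}$. The resulting dg algebra $\mathcal R$ is quasi-isomorphic to $\mathfrak u$. Resolve $\F$ by a $G$-equivariant dg $\mathcal R$-module $P$. Since $\mathcal U$ is Noetherian of finite global dimension, after truncation we may assume that $P$ is bounded and that its terms are finitely generated projective $\mathcal U$-modules.

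Here equivariance means only that $G$ acts compatibly with its adjoint action on $\mathcal R$; the two resulting actions of $\g$ on $P$ differ. We correct this with the Steinberg module, in the spirit of the use of Frobenius splitting in \cite{P}. For a bounded complex $Y$ of $G$-modules put
$$B'(Y)=\Hom_{\mathcal U}(P,Y),\qquad B(Y)=\Hom_{G_1}(\St,\St\otimes B'(Y)).$$
These are finite-dimensional complexes on which the $\xi_x$ act, anticommuting with $d$. The cohomology $H^*(\g,Y)$ of $B'(Y)$ is trivial over $G_1$, so evaluation gives a quasi-isomorphism
\begin{equation}\label{E:ev}
\St\otimes B(Y)^{(1)}\longrightarrow\St\otimes B'(Y).
\end{equation}
Let $\cM(Y)=B(Y)\otimes S$, with differential $d+\sum_a\xi_{x_a}\otimes x_a^*$, where $(x_a)$ and $(x_a^*)$ are dual bases.

\begin{note}
The truncations $\tau_{\leq k}$ give a finite filtration of any such complex, and the $\xi_x$ act as zero on its factors. Hence twisting the differential by the $\xi_x$ preserves quasi-isomorphisms. Also $\cM(Y)$ has a finite filtration with factors $W\otimes S$, where $W$ is a bounded complex of $G$-modules.
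\end{note}

\begin{prop}\label{P:psi}
The cohomology of $\cM(Y)$ is $H^*(G_1,Y)$, on which $S$ acts by cup products. There is a triangulated functor $\Psi$ from the bounded derived category of coherent sheaves to $\cD$, which takes shifts of grading to shifts, such that $\Psi(S)=\F$, $\Psi(A\otimes W)=\Psi(A)\otimes W^{(1)}$ for $G$-modules $W$, and
$$H^i(G,Y\otimes\Psi(A))\cong H^i(G,\cM(Y)\otimes_SA).$$
\end{prop}

\begin{proof}
Let $\bar P=\mathfrak u\otimes_{\mathcal U}P$. The twisted complex $\bar P\otimes\Gamma(\g^{(1)}[2])$, where $\Gamma$ denotes divided powers, is a projective resolution of $\F$ over $\mathfrak u$. This is the usual construction for complete intersections \cite{AvB}: the complex computes $\mathfrak u\otimes^L_{\mathcal R}P$ from the Koszul resolution $(\mathfrak u\otimes_{\mathcal U}\mathcal R)\otimes\Gamma(\g^{(1)}[2])$ of $\mathfrak u$. Dually, $\bar P^*\otimes S^{(1)}$ is a resolution of $\F$ by modules for $G_1\rtimes G$.

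Let $G_1\rtimes G$ act on $\End\St$ through the projection onto $G$. Let $G_1'$ be the kernel of the multiplication map $G_1\rtimes G\to G$. Then $\End\St$ is trivial over the normal subgroup $G_1$ and projective over $G_1'$. So $(-\otimes\End\St)^{G_1'}$ is an exact functor to $G$-modules, which sends $\F$ to $\F$ and preserves $G_1$-projectivity. Applying it, we obtain a resolution
$$I=(\bar P^*\otimes\End\St)^{G_1'}\otimes S^{(1)}$$
of $\F$ by $G_1$-injective $G$-modules. It is a dg $S^{(1)}$-module, and $(Y\otimes I)^{G_1}=\cM(Y)$. This proves the first assertion.

Let $\Psi(A)$ be the total complex of $I\otimes_{S^{(1)}}A^{(1)}$. This preserves quasi-isomorphisms by the Note. Its cohomology is bounded, because $A$ is built from shifts of sheaves $S\otimes W$. Finally, $Y\otimes\Psi(A)$ is a bounded below complex of $G_1$-injective modules whose $G_1$-invariants are $\cM(Y)\otimes_SA$.
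\end{proof}

The \emph{support} of $X\in\cD$ is the union of the supports of the $S$-modules $H^*(G_1,X\otimes L)$, $L\in\cL$. Let $\cN\subseteq\g$ be the nilpotent cone. For a closed $G$-stable subset $\Sigma\subseteq\cN$, let $\cD_\Sigma$ consist of the objects supported in $\Sigma$. It is a thick tensor ideal by Theorem \ref{T:facts}(4), and hence is closed under duals.

\begin{lem}\label{L:supp}
Every support is contained in $\{x\in\cN\mid x^p=0\}$. If the cohomology of $A$ is supported in $\Sigma$, then $\Psi(A)\in\cD_\Sigma$.
\end{lem}

\begin{proof}
The matrix entries of $x^p$ act on $I$ through a morphism $\g^{*(1)}\to\F[2p]$ in $\cD$. This is zero by Lemma \ref{L:bounds}(1), as $2cp<2p$.

A homogeneous $f\in S$ acts on $\Psi(A)|_{G_1}$ in two commuting ways: through $A$, and by cup product. Both are natural in $A$, and they agree when $A$ is free. So their difference is nilpotent. If $f$ vanishes on $\Sigma$, then the first action is nilpotent, and hence so is the second.
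\end{proof}

For a bounded below complex $J$ of arbitrary sheaves, let $\bH^i(Y;J)$ be the cohomology of the Hochschild complex $C^\bullet(G,\cM(Y)\otimes_SJ)$. All total complexes are formed with direct sums. This functor of $J$ commutes with direct limits, and by the Note it preserves quasi-isomorphisms. For bounded coherent $J$ it is $H^i(G,Y\otimes\Psi(J))$.

\subsection{Nilpotent orbits}

Let $e\in\cN$ be in Jordan form. Write $V=\bigoplus_i\F^i\otimes U_i$, where $e$ acts on $\F^i$ as one Jordan block. Let $h$ be the cocharacter with weights $i-1,i-3,\dots,1-i$ on $\F^i$, so that $e$ has weight $2$. The centraliser of $e$ is $G_e=Z\ltimes R$, where $Z=\prod_i\GL(U_i)$ and $R=1+\mathfrak r$. Here $\mathfrak r$ has positive $h$-weights, and each of its weight spaces is a sum of modules $\Hom(U_i,U_j)$.

When we work at $e$, we \emph{add the $h$-weight to the degree}. Evaluation $S\to\F$ at $e$ then preserves degrees, and
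$$\Phi_e(Y)=\cM(Y)\otimes_S\F=(B(Y),\,d+\xi_e)$$
is a complex. It is a \emph{$G_e$-complex}, by which we mean a finite-dimensional dg comodule for the graded Hopf algebra $\F[G_e]$. In particular it is a complex of $Z$-modules. By Nakayama's lemma it is acyclic if and only if $e$ is outside the support of $H^*(G_1,Y)$.

Let $\fn=\g/[\g,e]$ and $\kappa=\dim\fn$. With our convention, $\fn^*\subseteq\g^*$ is in degrees at least $2$, and each of its graded pieces is a sum of modules $\Hom(U_i,U_j)$. Counting Jordan blocks shows that $\Lambda^\kappa(\fn^*)$ is the trivial $Z$-module in degree $N^2+\kappa$.

\begin{prop}\label{P:pure}
If $T$ is a tilting $G$-module, then the complex $\Phi_e(T)$ of $Z$-modules lies in $[0,N^2]$.
\end{prop}

\begin{proof}
By Lemma \ref{L:supp} we may assume that $e^p=0$. Then $e$ and $h$ come from the homomorphism $\SL_2\times Z\to G$ for which $\F^i=S^{i-1}(\F^2)$. Write $\St_Z$ for the Steinberg module of $Z$.

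We first show that $T'\otimes\St_Z$ is tilting for $\SL_2\times Z$ whenever $T'$ is tilting for $G$. The weights of $\GL(U_i)$ on $\Lambda(\F^i\otimes U_i)$ have entries between $0$ and $p$. By the Cauchy formula, Theorem \ref{T:facts}(6) and duality, the tensor product of this module with the Steinberg module of $\GL(U_i)$ is tilting for $\GL_i\times\GL(U_i)$. Restriction from $\GL_i$ to $\SL_2$ preserves tilting modules, since each $\Lambda^a(\F^i)$ is trivial or a summand of a tensor power. This proves the assertion for $T'=\Lambda(V)$. It passes to tensor products, because $\St_Z$ is a summand of $\St_Z\otimes\St_Z\otimes\St_Z^*$. Hence it holds for all $T'$.

Let $X=\Lambda(\g^*)\otimes T$ be the Chevalley--Eilenberg complex. By Lemma \ref{L:bounds}(3), applied to $\Lambda^k(\g^*)\cong\Lambda^{N^2-k}(\g)$, it lies in $[0,N^2]$ over $G$. Let $\iota$ be contraction with $e$, so that $\theta=d\iota+\iota d$ is the action of $e$. On $X$ and on $B'(T)$, which have not been untwisted, we add $1/p$ times the $h$-weight to the degree. We claim that
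\begin{equation}\label{E:CE}
(B'(T),\,d+\xi_e)\simeq X':=(X,\,d+\iota\theta^{p-1})
\end{equation}
as complexes of $Z$-modules. Indeed, on the Chevalley--Eilenberg resolution $\mathcal U\otimes\Lambda(\g)$ the operator corresponding to $\iota\theta^{p-1}$ has square zero and is, up to an immaterial sign, a homotopy for the central element $e^p$. So this resolution and $P$ are both dg modules over $\mathcal U[\xi_e]$ which resolve $\F$, equivariantly for $Z$ and $h$. A third such resolution maps to both, and \eqref{E:CE} follows from the Note. The cohomology of $X'$ is in integral degrees, as the weights of $H^*(\g,T)$ are divisible by $p$.

For any bounded complex $X$ of $\SL_2\times Z$-modules, let $\widehat X=X\otimes\Lambda(v)$. Here $v$ is odd of degree $1-2/p$, and the differential is $d+v\theta+\partial_v\theta^{p-1}$. This is an exact functor. On the $\SL_2$-module $T(a)$ it is acyclic if $a\geq p-1$. Otherwise its cohomology is in degrees $a/p$ and $1-(a+2)/p$, both of which belong to $[0,1)$. For our complex $X$, it follows that the part of $\St_Z\otimes\widehat X$ in integral degrees lies in $[0,N^2]$. Conjugating the differential of $\widehat X$ by $1+\iota v$ and then by $1+\iota\partial_v\theta^{p-2}$ turns it into $d+\iota\theta^{p-1}$. So $X'$ is a summand of $\widehat X$, and $\St_Z\otimes X'$ lies in $[0,N^2]$.

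It remains to untwist. Let $\St[b]$ be the $h$-weight spaces of the Steinberg module of $G$, with extreme weights $b_-$ and $b_+$. They are $Z_1$-projective tilting modules. By Theorem \ref{T:facts}(5), \eqref{E:ev} and \eqref{E:CE}, the complex $\St\otimes\Phi_e(T)^{(1)}$ lies in $[b_-/p,\,b_+/p+N^2]$. Up to a character, each of $\St[b_\pm]$ has the Steinberg module of the Levi subgroup $\prod_i\GL(U_i)^i$ as a summand. So $\St_Z$ is a summand of the tensor product of $\St[b_\pm]$ with a tilting $Z$-module. Using $b_+$ for the upper bound and $b_-$ for the lower bound, we see that $\St_Z\otimes\Phi_e(T)^{(1)}$ lies in $[0,N^2]$. Now apply $\Hom_{Z_1}(\St_Z,-)$.
\end{proof}

For a $G_e$-complex $X$, let $H^i(G_e,X)$ be the cohomology of its total Hochschild complex, with the grading just described.

\begin{lem}\label{L:Ge}
Let $X$ be a $G_e$-complex in degrees $-n,\dots,n$, of level at most $n$ over $Z$.
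\begin{enumerate}
\item If $X$ lies in $(-\infty,b]$ over $Z$, then $H^i(G_e,X)=0$ for $i>b$, and $H^b(G_e,X)\to H^b(Z,X)$ is surjective.
\item $\dim H^i(G_e,X)\leq\exp(C\log^2(n+|i|))\,|X|$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the complex $C^\bullet(Z,C^\bullet(R,X))$, with normalised cochains on $R$. Let $\mathcal C_k$ be the subcomplex in which the cochain on $R$ has $h$-weight at most $-k$. Then $\mathcal C_k/\mathcal C_{k+1}=C^\bullet(Z,X\otimes D_k)$, where $D_k$ is the part of $C^\bullet(R,\F)$ of weight $-k$. The terms of $D_k$ have good filtrations, have level at most $2k$, and are in non-positive degrees. Moreover $|D_k|\leq\exp(C\log^2(k+2))$, as in Lemma \ref{L:bounds}(2). Both assertions therefore follow once we know that
\begin{equation}\label{E:conv}
H^i(\mathcal C_k)=0\qquad\text{for }i>Cn-\varepsilon k .
\end{equation}
Filtering $X$ by degree, we may assume for this that $X$ is a $Z$-module on which $R$ acts trivially. We must show that an ordinary cohomology class of $G_e$ with coefficients in $X$, of degree $a$ and $h$-weight $-k$, satisfies $a-k\leq Cn-\varepsilon k$ if it is non-zero.

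Write $V=\bigoplus_{j\geq1}V_j$, where $V_j$ is spanned by the $j$th vectors of the Jordan blocks and $V_1=\ker e$. Let $h'$ act on $V_j$ with weight $-2j$. It differs from $h$ by a central cocharacter of $Z$. So we may assume that our class has $h'$-weight $-2w$, where $|k-2w|\leq Cn$. The centraliser algebra of $e$ is $\bigoplus_{t\geq0}\fa_t$, where $\fa_t$ has $h'$-weight $2t$ and embeds in $\Hom(V_{t+1},V_1)$. Thus $G_e=Z'\ltimes R'$, where $Z'=\fa_0^\times$ is a parabolic subgroup of $\GL(V_1)$ and $R'=1+\fa_{>0}$.

The normalised cochains on $R'$ of weight $-2w$ have degree at most $w$. They form sums of tensor products of symmetric powers of the $\fa_t^*$, of total polynomial degree $d\leq w$. Resolve these symmetric powers by the Koszul complexes of the surjections $V_{t+1}\otimes V_1^*\to\fa_t^*$, and apply the Cauchy formula. After tensoring with $X$, each is built from complexes $Y'\otimes Y''[s]$ with $s\geq0$. Here $Y''$ is a $\GL(V_1)$-module with a good filtration, and $Y'$ is a $Z'$-module of level at most $n+d+s$. Now
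$$H^j(Z',Y'\otimes Y'')=H^j(\GL(V_1),R\Ind(Y')\otimes Y''),$$
and the cohomology of $R\Ind(Y')$ has level at most $n+d+s+C$. By Lemma \ref{L:bounds}(1) this group vanishes for $j>c(n+d+s)+C$. Hence $a\leq(1+c)w+Cn$, and $a-k\leq Cn-(1-c)w$. This proves \eqref{E:conv}.
\end{proof}

Let $O$ be the orbit of $e$. A graded $G_e$-module $W$ defines an equivariant vector bundle on $O$. Its derived direct image on $\g$ is $J(W)=C^\bullet(G_e,\F[G]\otimes W)$, and
\begin{equation}\label{E:shapiro}
\bH^i(Y;J(W))\cong H^i(G_e,\Phi_e(Y)\otimes W).
\end{equation}
The map from right to left is the inclusion of $G$-invariants. It is an isomorphism by the Note, since $\F[G]$ is injective.

Let $\Gamma_O$ be the local cohomology complex of $S$ along the locally closed subset $O$. As $O$ is smooth, $\Gamma_O$ has an exhaustive increasing filtration with factors $J(W_j)$, $j\geq0$, where
$$W_j=\Lambda^\kappa(\fn)\otimes\Gamma^j(\fn)[-\kappa].$$
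By Lemma \ref{L:bounds}(1),
\begin{equation}\label{E:Wj}
W_j\ \text{ lies in }\ (-\infty,\,-N^2-2(1-c)j].
\end{equation}

\subsection{Quotient categories}

Write $\Hom_\Sigma$ for morphisms in the Verdier quotient $\cD/\cD_\Sigma$. Let $\jmath$ be the inclusion of $\g\setminus\Sigma$ in $\g$, and put $J_\Sigma=R\jmath_*\jmath^*S$. Sums over $e\notin\Sigma$ run over representatives of the nilpotent orbits outside $\Sigma$.

\begin{prop}\label{P:quot}
Let $X,Y\in\cD(n)$, and let $T,T'$ be tilting modules.
\begin{enumerate}
\item $\Hom_\Sigma(X,Y[i])\cong\bH^i(X^*\otimes Y;J_\Sigma)$.
\item The dimension of this space is at most $\exp(C\log^2(n+|i|))\sum_{e\notin\Sigma}|\Phi_e(X^*\otimes Y)|$.
\item $\Hom_\Sigma(T,T'[i])=0$ for $i>0$, and $\Hom_G(T,T')\to\Hom_\Sigma(T,T')$ is surjective.
\item If $\Hom_\Sigma(T,X[i])=0$ for all tilting $T$ and all $i>b$, then $X^i_{\min}\in\cD_\Sigma$ for $i>b$. In particular, if $X\in\cD_\Sigma$, then every term of $X_{\min}$ is in $\cD_\Sigma$.
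\end{enumerate}
\end{prop}

\begin{proof}
The complex $J_\Sigma$ is built from $J_\cN$ and the $\Gamma_O$ with $O\not\subseteq\Sigma$. The fibre of $S\to J_\Sigma$ is built from the $\Gamma_O$ with $O\subseteq\Sigma$. The complex $J_\cN$ is a \v Cech complex with terms $S[1/f]$, where $f$ is an invariant of positive degree. Since $H^*(G,Y)$ is bounded, $\bH^*(Y;S[1/f])=H^*(G,Y)[1/f]=0$. So $J_\cN$ contributes nothing, and \eqref{E:shapiro} shows that $\bH^*(-;J_\Sigma)$ vanishes on $\cD_\Sigma$.

More generally, let $A$ be a bounded coherent complex such that $\bH^*(-;J)$ vanishes on $\cD_\Sigma$, where $J=R\jmath_*\jmath^*A$. Then
\begin{equation}\label{E:hom}
\Hom_\Sigma(X,\Psi(A)[i])\cong\bH^i(X^*;J).
\end{equation}
To see this, write $J$ as a union of bounded coherent complexes $J_\alpha$. The right side is $\varinjlim\Hom(X,\Psi(J_\alpha)[i])$. As it vanishes on $\cD_\Sigma$, the calculus of fractions allows us to replace $\Hom$ by $\Hom_\Sigma$. The cone of $A\to J$ is a direct limit of coherent complexes supported in $\Sigma$, so Lemma \ref{L:supp} gives \eqref{E:hom}. Taking $A=S$ proves (1).

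Part (2) follows from \eqref{E:shapiro} and Lemma \ref{L:Ge}, since by \eqref{E:Wj} only $j\leq C(n+|i|)$ contribute. By Proposition \ref{P:pure}, \eqref{E:Wj} and Lemma \ref{L:Ge}(1), we have $\bH^i(T^*\otimes T';\Gamma_O)=0$ for every orbit $O$ and every $i>0$. This gives (3).

For (4), suppose that $t>b$ is maximal with $X^t_{\min}\notin\cD_\Sigma$. In the quotient we may discard the terms above degree $t$, and then the inclusion $X^t_{\min}[-t]\to X$ is zero. By the vanishing in (3), the differential $d:X^{t-1}_{\min}\to X^t_{\min}$ has a right inverse in the quotient. By the surjectivity in (3), this comes from a $G$-homomorphism $s$. But $ds$ is in the radical of $\End_G(X^t_{\min})$, so it is nilpotent. Hence $X^t_{\min}$ is zero in the quotient, a contradiction.
\end{proof}

\subsection{Adding an orbit}

We prove Theorem \ref{T:tilt} by induction on $N$, the corresponding statement for $\GL_1$ being trivial. Until the end of this section, $q(n)$ denotes a function of the form $\exp(C(\log n)^N)$.

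For $e\in\cN$ and $X\in\cD$ put $\varphi_e(X)=\sum_{L\in\cL}|\Phi_e(X\otimes L)|$. This is additive on direct sums and subadditive on triangles. It is a positive integer when $e$ is in the support of $X$, and is zero otherwise. Since $\Phi_e(X\otimes Y^{(1)})=\Phi_e(X)\otimes Y$, Theorem \ref{T:facts}(4) gives
\begin{equation}\label{E:phi}
|\Phi_e(X\otimes Y)|\leq\varphi_e(X)|Y|,\qquad\varphi_e(X\otimes Y)\leq C\varphi_e(X)|Y|,\qquad\varphi_e(Y)\leq C|Y|.
\end{equation}
If $w$ is a non-negative additive function on tilting modules, put $w^i(X)=w(X^i_{\min})$ and $w^*(X)=\sum_iw^i(X)$. We shall establish the following statement for smaller and smaller $\Sigma$.
\begin{itemize}
\item[$(H_\Sigma)$] $\varphi_e^*(Y)\leq q(n)\dim Y$ for all $e\in\cN\setminus\Sigma$ and all modules $Y$ of level at most $n$.
\end{itemize}

Fix closed $G$-stable subsets $\Sigma\subset\Sigma'$ of $\cN$ whose difference is a single orbit $O$, and let $e\in O$. We first treat certain objects supported in $\Sigma'$.

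\begin{lem}\label{L:local}
Suppose that $e\neq0$, and let $Q\in\cD_{\Sigma'}$ be a tilting module. There is a constant $C_Q$ such that $\varphi_e^*(Q\otimes Y^{(1)})\leq C_Q\,q(n)\dim Y$ for all modules $Y$ of level at most $n$.
\end{lem}

\begin{proof}
Choose a complement $\mathfrak s$ to $[\g,e]$ which is stable under $Z$ and $h$. This is possible because $\ad e$ acts on $\Hom(\F^i,\F^j)\otimes\Hom(U_i,U_j)$ through the first factor. The slice $\cS=e+\mathfrak s$ meets $\Sigma'$ only in $e$. The map $G\times\cS\to\g$ is smooth, so restriction to $\cS$ is exact on equivariant sheaves. For $X\in\cD_{\Sigma'}$, the complex $\cM_\cS(X)=\cM(X)\otimes_S\F[\cS]$ therefore has finite-dimensional cohomology
$$H_e(X)=H^*(G_1,X)\otimes_S\F[\cS].$$
The Koszul complex shows that $\Phi_e(X)$ is built from the $\cM_\cS(X)\otimes\Lambda^k(\fn^*)[k]$. The first of these is $\cM_\cS(X)$, and the last is $\cM_\cS(X)[-N^2]$.

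Let $T\in\cD_{\Sigma'}$ be tilting. By Lemma \ref{L:bounds}(3) and duality, $\Lambda^k(\fn^*)[k]$ lies in $[1,N^2-1]$ for $0<k<\kappa$. If $b$ is the top degree of $\cM_\cS(T)_{\min}$, Proposition \ref{P:pure} gives $b+N^2\leq\max(N^2,b+N^2-2)$, so that $b\leq0$. Similarly the bottom degree is at least $0$. Thus $H_e(T)$ is a tilting $Z$-module in degree $0$. We also see that $H^{N^2}(Z,\Phi_e(T))\to H_e(T)^Z$ is surjective.

Next, the natural map $T^G\to H_e(T)^Z$ is surjective. Indeed, $\cS$ is disjoint from $\Sigma$, so restriction to $\cS$ gives maps
$$\bH^0(T;J(W_0))\longrightarrow\bH^0(T;J_\Sigma)\longrightarrow H_e(T)^Z.$$
The composite is the restriction $H^{N^2}(G_e,\Phi_e(T))\to H^{N^2}(Z,\Phi_e(T))$, which is surjective by Lemma \ref{L:Ge}(1), followed by the surjection just found. By Proposition \ref{P:quot}(3), $T^G$ maps onto the middle term.

Now let $X=Q\otimes Y^{(1)}$ and $T=\bigoplus_iX^i_{\min}$. By Proposition \ref{P:quot}(4), $\widetilde Q=Q\oplus T$ is in $\cD_{\Sigma'}$. Composition makes $\mathcal A=H_e(\widetilde Q^*\otimes\widetilde Q)$ an algebra, and $\mathcal F=H_e(\widetilde Q^*\otimes-)$ a functor to $Z$-equivariant $\mathcal A$-modules. For tilting $Z$-modules $W,W'$ and $i>0$ we have
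$$\Ext^i_{\mathcal A,Z}(\mathcal A\otimes W,\mathcal A\otimes W')=\Ext^i_Z(W,\mathcal A\otimes W')=0.$$
So Theorem \ref{T:facts}(2) holds equally for bounded complexes of summands of such modules. By the previous paragraph, $\mathcal F$ is full on summands of $\widetilde Q$. Hence $\mathcal F(X_{\min})$ is a minimal complex of this kind. Its cohomology in degree $k$ is $\mathcal F(Q)\otimes Y_k$, where $Y_k$ is the $h$-weight space of $Y$.

Each $U_i$ has dimension less than $N$. By induction, the direct sum $W$ of the terms of the minimal tilting complexes of the $Z$-modules $Y_k$ has dimension at most $q(n)\dim Y$. We conclude that $\mathcal F(T)$ is a summand of $\mathcal F(Q)\otimes W$. Forgetting $Z$, this says that $T$ is a retract of $\dim W$ copies of $Q$ in the category with morphisms $\Ext^*_{G_1}(-,-)\otimes_S\F[\cS]$. Therefore $\dim H_e(T\otimes L)\leq\dim W\dim H_e(Q\otimes L)$ for $L\in\cL$. As $|\Phi_e(T\otimes L)|\leq2^\kappa\dim H_e(T\otimes L)$, the lemma follows.
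\end{proof}

To pass to arbitrary objects we use finite approximations to the idempotent modules of Rickard \cite{R}. Let $\cI\subseteq S$ be the radical ideal of $\Sigma'$, and put
\begin{gather*}
E_d=\Psi(\RHom_S(S/\cI^d,S)),\qquad F_d=\Psi(\RHom_S(\cI^d,S)),\\
A_j=\Psi(\RHom_S(\cI^j/\cI^{j+1},S)).
\end{gather*}
There are compatible triangles $E_d\to\F\to F_d$, and the cone of $E_j\to E_{j+1}$ is $A_j$. The objects $E_d$ and $A_j$ belong to $\cD_{\Sigma'}$. Since $\varinjlim\RHom_S(\cI^d,S)=J_{\Sigma'}$, Proposition \ref{P:quot}(1) gives
\begin{equation}\label{E:lim}
\Hom_{\Sigma'}(X,Y)=\varinjlim_d\Hom(X,Y\otimes F_d).
\end{equation}

\begin{lem}\label{L:retract}
Assume $(H_{\Sigma'})$, and let $T$ be an indecomposable tilting module of level at most $n$. For large $d$, the canonical map $T\to T\otimes F_d$ factors through a morphism $T\to X$, independent of $d$, with $X\in\cD(2n)$ and $|X|\leq q(n)$.
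\end{lem}

\begin{proof}
If $T=T(\lambda)$, then $T$ is a summand of $\Delta(\lambda)^0_{\min}$. So $\varphi_{e'}(T)\leq q(n)$ for all $e'\notin\Sigma'$. Let $\Lambda_n$ be the algebra of Theorem \ref{T:facts}(3). Its global dimension is at most $2n$, and $\RHom_G(\Lambda_n,-)$ is right adjoint to the inclusion of $D^b(\Lambda_n)$ in $\cD$.

Let $\widetilde X$ be the homotopy colimit of the complexes $\RHom_G(\Lambda_n,T\otimes F_d)$. By \eqref{E:lim}, $H^i(\widetilde X)=\Hom_{\Sigma'}(\Lambda_n,T[i])$. This vanishes for $i>0$ by Proposition \ref{P:quot}(3), since $\Lambda_n$ has a Weyl filtration. For $i\geq-2n$ its dimension is at most $q(n)$, by Proposition \ref{P:quot}(2) and \eqref{E:phi}.

Let $X$ be the part in degrees at least $-2n$ of a minimal projective resolution of $\widetilde X$. The number of indecomposable summands of $X^i$ is at most $\sum_L\sum_{j\geq i}\dim\Ext^{j-i}(H^j(\widetilde X),L)$, with $L$ running over the simple $\Lambda_n$-modules. So $|X|\leq q(n)$ by Lemma \ref{L:bounds}(2). As $T$ has projective dimension at most $2n$, the map $T\to\widetilde X$ factors through $X$. Both $T$ and $X$ are perfect complexes, so this factorisation exists at a finite stage $d$.
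\end{proof}

\begin{prop}\label{P:step}
Assume $(H_{\Sigma'})$. There is a tilting module $Q\in\cD_{\Sigma'}$, depending only on $\Sigma'$, with the following property. Let $w$ be a non-negative additive function on tilting modules which vanishes on the indecomposable modules outside $\cD_{\Sigma'}\setminus\cD_\Sigma$. Let $m$ be a non-decreasing function such that
$$w^*(Q\otimes Y^{(1)})\leq m(n)\dim Y$$
for all $n$ and all modules $Y$ of level at most $n$. Then, with constants independent of $w$ and $m$:
\begin{enumerate}
\item if $T\notin\cD_{\Sigma'}$ is an indecomposable tilting module of level at most $n$, and $|i|\leq6n$, then $w^i(T\otimes E_d)\leq q(n)m(Cn)$ for all large $d$;
\item $w^*(Y)\leq q(n)m(Cn)\dim Y$ for all modules $Y$ of level at most $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W\subseteq\cI$ be a finite-dimensional graded $G$-submodule which generates $\cI$. Let $K\in\cD_{\Sigma'}$ be the image under $\Psi$ of the dual of the Koszul complex of $W$. We take $Q$ to be the sum of the terms of $(K\otimes L)_{\min}$ and $(K^*\otimes L)_{\min}$ for $L\in\cL$.

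The sheaf $\cI^j/\cI^{j+1}$ is a summand of its tensor product with the Koszul complex. Also $\bigoplus_j\cI^j/\cI^{j+1}$ is finitely generated over the polynomial ring $S\otimes S(W)$. By Hilbert's syzygy theorem, $A_j$ is thus a summand of an object built from shifts of complexes $K\otimes Y'$, where the modules $Y'$ have level at most $C(j+1)$ and total dimension at most $(j+2)^C$. By Theorem \ref{T:facts}(4), for $X\in\cD(n)$ both $w^*(X\otimes A_j)$ and $w^*(X\otimes A_j^*)$ are at most $(j+2)^Cm(C(n+j))|X|$.

By \eqref{E:hom} and \eqref{E:shapiro}, for any tilting module $T'$ we have
$$\Hom_\Sigma(T',A_j[i])=H^i(G_e,\Phi_e(T'^*)\otimes W_j).$$
This vanishes for $i>-2(1-c)j$, so by Proposition \ref{P:quot}(4) the terms of $(A_j)_{\min}$ in these degrees are in $\cD_\Sigma$. Hence $(X\otimes A_j)^i_{\min}$ and $(X\otimes A_j^*)^i_{\min}$ are in $\cD_\Sigma$ once $j>C(n+|i|)$. It follows that, for every $d$,
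\begin{equation}\label{E:uniform}
w^i(X\otimes E_d)+w^i(X\otimes E_d^*)\leq(n+|i|)^C\,m(C(n+|i|))\,|X|.
\end{equation}

Fix $T(\lambda)\in\cD_{\Sigma'}\setminus\cD_\Sigma$, and let $\mu^i(X)$ be its multiplicity space in $X^i_{\min}$. This is a cohomological functor: it is the cohomology of the additive functor $\Hom(T(\lambda),-)/\mathrm{rad}$, applied to a tilting complex. By the previous paragraph, the direct system $\mu^i(X\otimes F_d)$ is eventually constant. If $X\in\cD_{\Sigma'}$, then by \eqref{E:lim} the map $X\otimes F_d\to X\otimes F_{d'}$ is zero for large $d'$. So $\mu^i(X\otimes F_d)=0$ for large $d$, and dually $\mu^i(X\otimes F_d^*)=0$ for large $d$.

Let $\Theta_d$ be the cone of the composite $E_d\to\F\to E_d^*$. It is built from $F_d$ and $F_d^*[1]$. So a morphism with cone in $\cD_{\Sigma'}$ induces an isomorphism on $\mu^i(-\otimes\Theta_d)$ for large $d$.

Let $T$ be as in (1), and take $T\to X$ from Lemma \ref{L:retract}. Then $\mu^{i-1}(T\otimes\Theta_d)$ embeds in $\mu^{i-1}(X\otimes\Theta_d)$ for large $d$. On the other hand, the map $\mu^i(T\otimes E_d)\to\mu^i(T\otimes E_d^*)$ factors through $\mu^i(T)=0$. Only finitely many $\lambda$ occur in a given degree as $d$ varies, so
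$$w^i(T\otimes E_d)\leq w^{i-1}(T\otimes\Theta_d)\leq w^i(X\otimes E_d)+w^{i-1}(X\otimes E_d^*).$$
Together with \eqref{E:uniform} this proves (1).

For (2) we need only consider $|i|\leq n$. We have $w^i(Y)\leq w^i(Y\otimes E_d)+w^i(Y\otimes F_d)$, and \eqref{E:uniform} bounds the first term. The second is at most the sum of the $w^{i-j}(T\otimes F_d)$, over all $j$ and all indecomposable summands $T$ of $Y^j_{\min}$. Take $d$ large. The summands in $\cD_{\Sigma'}$ contribute zero. By $(H_{\Sigma'})$ there are at most $q(n)\dim Y$ others, and each contributes at most $w^{i-j+1}(T\otimes E_d)$. Now use (1).
\end{proof}

\subsection{Proof of Theorem \ref{T:tilt}}

The statement $(H_\cN)$ is vacuous. Assume $(H_{\Sigma'})$, and suppose that $e\neq0$; we prove $(H_\Sigma)$. Let $w$ agree with $\varphi_e$ on the indecomposable tilting modules in $\cD_{\Sigma'}$, and vanish on the others. By Lemma \ref{L:local} and Proposition \ref{P:step}(2), $w^*(Y)\leq q(n)\dim Y$. There are at most $q(n)\dim Y$ indecomposable summands $T$ of the terms of $Y_{\min}$ outside $\cD_{\Sigma'}$. It remains to show that $\varphi_e(T)\leq q(n)$ for each of them.

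Complete the map of Lemma \ref{L:retract} to a triangle $X'\to T\to X$. For large $d$, the map $X'\to T$ factors through $T\otimes E_d$. Since $X'$ lies in $[-4n,\infty)$, it factors through the stupid truncation of $(T\otimes E_d)_{\min}$ to degrees $-4n,\dots,0$. The terms of this complex are in $\cD_{\Sigma'}$. Hence, by \eqref{E:phi} and Proposition \ref{P:step}(1),
$$\varphi_e(T)\leq\varphi_e(X)+\sum_{i=-4n}^0w^i(T\otimes E_d)\leq q(n).$$
This proves $(H_\Sigma)$. There are finitely many nilpotent orbits, so we obtain $(H_{\{0\}})$.

Now take $\Sigma'=\{0\}$ and $\Sigma=\varnothing$. The modules in $\cD_{\{0\}}$ are the $G_1$-projective ones. For a tilting module $T$, let $\nu_r(T)$ be the number of its indecomposable summands which are not $G_r$-projective. Put
$$s_r(n)=\sup_{Y,\,T'}\ \frac{\sum_i\nu_r(Y^i_{\min}\otimes T')}{\dim Y\dim T'},$$
where $Y\neq0$ has level at most $n$ and $T'\neq0$ is tilting. Clearly $s_0=0$. We claim that
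\begin{equation}\label{E:rec}
s_{r+1}(n)\leq q(n)\bigl(1+s_r(Cn)\bigr),
\end{equation}
with constants independent of $r$.

Let $Q_0=\St\otimes\bigoplus_{L\in\cL}\bigoplus_iL^i_{\min}$. By Theorem \ref{T:facts}(2,4,5), every $G_1$-projective tilting module $T$ is a summand of some $Q_0\otimes W^{(1)}$. The evaluation map $Q_0\otimes\Hom_{G_1}(Q_0,T)^{(1)}\to T$ therefore splits. Its source is $G_{r+1}$-projective if $\Hom_{G_1}(Q_0,T)$ is $G_r$-projective. Applying this to each indecomposable summand, we get $\nu_{r+1}(T)\leq\nu_r(\Hom_{G_1}(Q_0,T))$.

Fix $T'$. Let $w(T)=\nu_{r+1}(T\otimes T')$ for $G_1$-projective $T$, and let $w$ vanish on the other indecomposable tilting modules. With $Q$ as in Proposition \ref{P:step}, the complex $Q\otimes(Y_{\min})^{(1)}$ is a tilting complex. Hence
$$w^*(Q\otimes Y^{(1)})\leq\sum_i\nu_r\bigl(Y^i_{\min}\otimes\Hom_{G_1}(Q_0,Q\otimes T')\bigr)\leq Cs_r(n)\dim T'\dim Y.$$
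So Proposition \ref{P:step} applies with $m(n)=Cs_r(n)\dim T'$. Its part (2) gives the bound required in \eqref{E:rec} for the $G_1$-projective summands of $Y_{\min}$.

By $(H_{\{0\}})$ there are at most $q(n)\dim Y$ other indecomposable summands $T$. For each of them, at most $\sum_{e\neq0}\varphi_e(T\otimes T')\leq q(n)\dim T'$ summands of $T\otimes T'$ fail to be $G_1$-projective. By \eqref{E:lim}, the inclusion of the $G_1$-projective part of $T\otimes T'$ factors through $T\otimes E_d\otimes T'$ for large $d$. This part is then a summand of $(T\otimes E_d)^0_{\min}\otimes T'$, and so it contributes at most $w^0(T\otimes E_d)$ to $\nu_{r+1}(T\otimes T')$. Proposition \ref{P:step}(1) now gives \eqref{E:rec}.

Finally, let $k$ be minimal with $p^k\geq n$, and let $T$ be a tilting module of level at most $n$. By Theorem \ref{T:facts}(6), $T\otimes\St_k$ is the direct sum of the modules $L\otimes\St_k$, where $L$ runs over the composition factors of $T$. These have dimension at most $n^C$. A non-zero $G_r$-projective module has dimension at least $p^r$. So for some $r\leq C\log n$ we have $\dim T\leq n^C\nu_r(T\otimes\St_k)$ for all such $T$. Therefore
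$$\sum_i\dim Y^i_{\min}\leq n^Cs_r(n)\dim Y.$$
Iterating \eqref{E:rec} gives $s_r(n)\leq(2q(C^rn))^r\leq\exp(C(\log n)^{N+1})$. \qed

\section{Main results}\label{S:main}

From now on $q(n)$ denotes a function of the form $\exp(C(\log n)^{N+1})$. By Theorem \ref{T:tilt} applied to Weyl modules,
\begin{equation}\label{E:proj}
\dim P(V)\leq q(n)
\end{equation}
for every indecomposable projective $\F\sym n$-module $P$. For modules without projective summands we have the following bound.

\begin{prop}\label{P:tate}
If the $\F\sym n$-module $M$ has no non-zero projective summand, then
$$\dim M(V)\leq\dim M[V]\leq q(n)\sum_{|i|\leq n}\dim\widehat H^i(\sym n,V^{\otimes n}\otimes M).$$
\end{prop}

\begin{proof}
Splice minimal projective and injective resolutions of $M$ to get a complete resolution $P^\bullet$, with $M\subseteq P^0$. The images of its differentials have no projective summands, so the differentials are radical maps. Hence $P^\bullet[V]$ is a complex of tilting modules of level at most $n$, with radical differentials. Its cohomology is $\widehat H^*(\sym n,V^{\otimes n}\otimes M)$.

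Let $X$ be its stupid truncation to degrees $-n-1,\dots,n+1$. Then $X=X_{\min}$, and $X$ is built from the $H^i(X)[-i]$. So $P^0[V]$ is a summand of $\bigoplus_iH^i(X)^{-i}_{\min}$. By Lemma \ref{L:bounds}(1), the terms with $|i|=n+1$ vanish. Now apply Theorem \ref{T:tilt}, and note that $M[V]\subseteq P^0[V]$.
\end{proof}

We now construct the decomposition of the Lie modules, by removing indecomposable projective generators one at a time. We define independent sequences $Q_0,Q_1,\dots$ whose Lie algebras $\fb_s=\fb_{Q_s}$ decrease. Let $Q_0$ be $\Lie(1)$ in degree $1$, so that $\fb_0(n)=\Lie(n)$.

Given $Q_s$, let $r_s$ be the least degree in which it is non-zero. Put $Q_{s+1}(n)=M_s(n)=0$ for $n<r_s$, and write
$$Q_s(r_s)=M_s(r_s)\oplus Q_{s+1}(r_s)$$
with $M_s(r_s)$ indecomposable. For $n>r_s$ we proceed inductively. Let $\fb'(n)\subseteq\fb_s(n)$ be the multilinear part of the subalgebra generated by the $Q_{s+1}(j)$, $j<n$. By Lemma \ref{L:split} it is a summand of $\Lie(n)$, and hence of $\fb_s(n)$. Write
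$$\fb_s(n)=\fb'(n)\oplus Q_{s+1}(n)\oplus M_s(n),$$
where $Q_{s+1}(n)$ is projective and $M_s(n)$ has no non-zero projective summand. Then $Q_{s+1}$ is independent, and $\fb_s(n)=\fb_{s+1}(n)\oplus M_s(n)$ for all $n$. Since $r_s\to\infty$,
\begin{equation}\label{E:dec}
\Lie(n)=\bigoplus_sM_s(n),\qquad\sL^n(V)=\bigoplus_sM_s(n)(V).
\end{equation}
The construction does not depend on $V$. All the choices can be made over $\F_p$, which is a splitting field for symmetric groups. Put $a_s(n)=\dim M_s(n)(V)$.

\begin{thm}\label{T:summands}
For all $s$ and all $n\geq2$,
$$a_s(n)\leq\exp\bigl(C(\log n)^{N+2}\bigr).$$
Consequently, for any group acting linearly on $V$, every indecomposable summand of $\sL^n(V)$ has dimension at most $\exp(C(\log n)^{N+2})$.
\end{thm}

\begin{proof}
Subtracting the formulae of Lemma \ref{L:tate} for $Q_s$ and $Q_{s+1}$, we obtain
$$\dim\widehat H^i(\sym n,V^{\otimes n}\otimes M_s(n))=\sum_{d\mid n}h^i(d)\,a_s(n/d).$$
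If $n\neq r_s$, Proposition \ref{P:tate} and \eqref{E:h} therefore give
$$a_s(n)\leq q(n)\sum_{k\geq1,\ p^k\mid n}a_s(n/p^k).$$
If $n=r_s$, then $a_s(n)\leq q(n)$ by \eqref{E:proj}; also $a_s(1)\leq N$. By induction, $a_s(n)=0$ unless $n=r_sp^k$ for some $k$, and then $a_s(n)\leq(2q(n))^{k+1}$. Since $k\leq\log_pn$, this proves the bound. The last assertion follows from \eqref{E:dec} and the Krull--Schmidt theorem.
\end{proof}

\begin{thm}\label{T:pf}
We have $\dim\sL^n_{\pf}(V)\leq q(n)N^{n/p}$ for all $n\geq2$. As $n\to\infty$ through multiples of $p$,
$$\dim\sL^n_{\pf}(V)=N^{n/p+o(n)}.$$
\end{thm}

\begin{proof}
The upper bound follows from Proposition \ref{P:tate} for $\Lie^{\pf}(n)$, Lemma \ref{L:tate} for $Q_0$, and \eqref{E:h}.

For the lower bound let $n=pm$, and decompose $\Lie^{\max}(m)$ into indecomposable modules $P$. Any sequence concentrated in degree $m$ is independent. By Lemma \ref{L:split}, applied to $\Lie^{\max}(m)$, the sum $\bigoplus_P\fb_P(n)$ is a summand of $\Lie(n)$. Write $\fb_P(n)=M'\oplus M''$, where $M'$ is projective and $M''$ has no non-zero projective summand. We claim that $M''(V)\neq0$ whenever $\dim P(V)\geq2$.

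In this case $P(V)=T(\lambda)$, where $\lambda$ is not a power of the determinant. A highest weight vector $z$ generates $\Delta(\lambda)$, so there is $x\in\g$ with $xz\notin\F z$. The module $\fb_P(n)[V]=M'(V)\oplus M''[V]$ consists of the primitive elements in $P(V)^{\otimes p}$. Its weight space of weight $p\lambda$ is spanned by $z^p$, which is not a Lie element. Hence $z^p\in M''[V]$. Then $x(z^p)=(\ad z)^{p-1}(xz)$ is a non-zero Lie element of $M''[V]$, and so it belongs to $M''(V)$. This proves the claim.

By the upper bound and Witt's formula, $\sum_P\dim P(V)=\dim\sL^m_{\max}(V)\sim N^m/m$. The one-dimensional modules $P(V)$ all lie in a single weight space of $\sL^m(V)$. Its dimension is at most a multinomial coefficient divided by $m$, which is $o(N^m/m)$. By \eqref{E:proj}, the claim therefore applies to at least $N^{m-o(m)}$ of the summands $P$.
\end{proof}

\begin{thm}\label{T:amin}
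There is a natural isomorphism of coalgebras
$$\sT(V)\cong\bigotimes_{s\geq0}A_s(V),$$
where $A_0=A^{\min}$ and no $A_s$ has a proper non-trivial natural coalgebra retract. For each $s$ and each $V$ we have $\dim A_s(V)_n\leq e^{o(n)}$. Moreover, for $n\geq p^2$,
$$\dim A^{\min}(V)_n\geq2^{\sqrt n/2p}.$$
\end{thm}

\begin{proof}
Let $B_s=\sT(Q_s(V))\subseteq\sT(V)$, and let $A_s(V)$ be the coalgebra $B_s/B_s(B_{s+1})_+$. By the Poincar\'e--Birkhoff--Witt theorem, $B_s$ is a free right $B_{s+1}$-module and
\begin{equation}\label{E:series}
\sum_n\dim A_s(V)_n\,t^n=\prod_{n\geq1}(1-t^n)^{-a_s(n)}.
\end{equation}
The quotient map and the retraction of Lemma \ref{L:split} define a natural coalgebra map $B_s\to A_s(V)\otimes B_{s+1}$. It is injective on primitive elements, since those which vanish in $A_s(V)$ lie in $B_{s+1}$. It is therefore injective, and by dimensions it is an isomorphism. In particular $A_s(V)$ is a natural coalgebra retract of $B_s$, and multiplication $A_s(V)\otimes B_{s+1}\to B_s$ is bijective. Iterating gives the decomposition. The multilinear primitive elements of $A_s$ in degree $n$ form a module isomorphic to $M_s(n)$.

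Let $f$ be a natural idempotent coalgebra endomorphism of $A_s$. In degree $r_s$ it is either $0$ or $1$. Suppose that $n>r_s$ is the first degree in which it differs from this scalar. Then the image of $f$, or of $1-f$ respectively, in degree $n$ is a non-zero natural summand of $V^{\otimes n}$ consisting of primitive elements. This gives a projective summand of $M_s(n)$, which is impossible. So $A_s$ has no proper non-trivial natural coalgebra retract. As $A_0(V)$ contains $V$, it is $A^{\min}(V)$.

By Theorem \ref{T:summands}, $\sum_na_s(n)|t|^n$ converges for $|t|<1$. Hence so does \eqref{E:series}, which proves the upper bound.

For the lower bound, let $m=p^k>1$ and let $x,y$ be the first two basis vectors of $V$. The functor $B_1$ is trivial on one-dimensional spaces. By naturality, the retraction onto $B_1$ kills $(x+ty)^m$ for all $t\in\F$. It therefore kills the coefficient of $t$, which is $(\ad x)^{m-1}(y)$. So this element is not in $\fb_1(V)$, and $M_0(m)(V)$ has highest weight $(m-1,1,0,\dots,0)$. Steinberg's tensor product theorem for $\SL_2$ gives
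$$a_0(m)\geq(p-1)p^{k-1}\geq m/2.$$
Choose $m$ with $m\leq\sqrt n<pm$. In \eqref{E:series}, take the square-free monomials in $\lceil m/2\rceil$ generators of degree $m$, and multiply them by suitable powers of a generator of degree $1$. This gives at least $2^{m/2}$ monomials of degree $n$.
\end{proof}

By the realisation theorem of Selick, Theriault and Wu \cite{STW}, which extends \cite{SW}, a natural coalgebra retract $A$ of $\sT$ over $\F_p$ yields a retract $\bar A(Y)$ of $\Omega Y$. Here $Y$ is any simply connected $p$-local co-$H$-space of finite type. On associated graded mod $p$ homology, the inclusion is $A(W)\to\sT(W)$, where $W$ is the desuspension of $\widetilde H_*(Y;\F_p)$.

\begin{cor}\label{C:loop}
Let $Y$ be the $p$-localisation of a finite simply connected co-$H$-space. Then $\Omega Y$ is homotopy equivalent to the weak product of the spaces $\bar A_s(Y)$, and for each $s$
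$$\dim H_n(\bar A_s(Y);\F_p)\leq e^{o(n)}.$$
\end{cor}

\begin{proof}
By Theorem \ref{T:amin}, the product of the inclusions induces an isomorphism in homology, and so it is an equivalence.

Let $W$ have $a$ even and $b$ odd generators. In tensor length $n$, the functor $A_s$ is given by a projective $\F\sym n$-module. So the dimension of its value on $W$ depends only on the composition factors of the $\sym n$-module $W^{\otimes n}$, and increases with their multiplicities. The sign module of $\sym j$ is labelled by a $p$-regular partition with fewer than $p$ parts, so it is a composition factor of $(\F^p)^{\otimes j}$. The multiplicities in $W^{\otimes n}$ are thus at most those in $V^{\otimes n}$, if $\dim V\geq a+pb$. Since $W$ is in positive degrees, homology in degree $n$ involves only tensor lengths at most $n$. Now apply Theorem \ref{T:amin}.
\end{proof}

\section{Some examples}\label{S:eg}

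\subsection{The case $N=p=2$}

The modules $\Lie(2)$ and $\Lie(4)$ have dimensions $1$ and $6$, which are too small for them to have projective summands. So the Poincar\'e series of $A^{\min}(V)$ is
$$\frac1{(1-t)^2(1-t^2)(1-t^4)^3}\ \prod_{k\geq3}\bigl(1-t^{2^k}\bigr)^{-a_0(2^k)}.$$
Witt's formula bounds $a_0(2^k)$ by $2^{2^k-k}$. Our results give
$$2^{k-1}\leq a_0(2^k)\leq\exp(Ck^4).$$
Thus $M_0(2^k)(V)$ is a very small part of $\sL^{2^k}_{\pf}(V)$, which has dimension $2^{2^{k-1}(1+o(1))}$ by Theorem \ref{T:pf}.

\subsection{Moore spaces}

For odd $p$, Cohen, Moore and Neisendorfer \cite{CMN} decomposed the loop space of a mod $p$ Moore space using explicit Lie elements. No such explicit description is known for $p=2$; see \cite{GSW}. Corollary \ref{C:loop} shows that the loop space of a simply connected mod $2$ Moore space is nevertheless a weak product of spaces whose homology grows subexponentially. Its natural factor containing the bottom cell has, graded by tensor length, the Poincar\'e series displayed above. The homology of this factor therefore grows faster than any polynomial, and more slowly than any exponential.

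\end{document}
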